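\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\ml}{Martin-L\"{o}f }

\title{Breaking the logarithmic redundancy barrier\\ in computations from random oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Barmpalias and Lewis-Pye proved that the first $n$ bits of any infinite binary sequence can be computed from the first $n+g(n)$ bits of a suitable \ml random oracle, provided that $g$ is computable, nondecreasing and $\sum_n 2^{-g(n)}<1$. Convergence of the series is necessary, so the redundancy $g$ cannot be as small as $\log n$. We show that this barrier can be broken at almost linearly many lengths, if these lengths are allowed to depend on the oracle. Our coding method keeps the bound $g$ at every length, and in addition has redundancy at most $(1+\epsilon)\log\log n$ at $N/(\log N)^{1+\epsilon}$ of the first $N$ lengths, for all large $N$. A bound fixed in advance can be this small at only polylogarithmically many of them. We also prove that both parameters are optimal: redundancy $b\log\log n$ at $N/(\log N)^a$ of the first $N$ lengths is possible for every sequence if and only if $a>1$ and $b>1$. The lower bounds hold even if we count only the oracle bits that are actually queried.
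\end{abstract}

\section{Introduction}
Ku\v{c}era \cite{Ku} and G\'acs \cite{Ga} showed that every infinite binary sequence $X$ is computable from a \ml random sequence $Y$. If the first $n$ bits of $X$ are obtained from the first $n+d$ bits of $Y$, we call $d$ the \emph{redundancy at $n$}. Barmpalias and Lewis-Pye \cite{BL18} gave a single functional which computes every $X$ from some random $Y$ with redundancy $g$, for any computable nondecreasing $g$ with $\sum_n2^{-g(n)}<1$. By Barmpalias, Lewis-Pye and Teutsch \cite{BLT}, no such $g$ with a divergent series works for all $X$.

These results suggest that about $\log n$ extra bits must be paid at each length $n$. The lower bound, however, only says that a bound which is fixed in advance will be exceeded somewhere. It leaves room for a code which chooses for itself the lengths at which it is economical. We therefore ask:
\begin{enumerate}[\hspace{0.5cm}(a)]
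\item How small can the redundancy be at such lengths, if the bound $g$ is kept everywhere?
\item How many such lengths can there be?
\end{enumerate}

\subsection{Previous, directly relevant work}
The methods of \cite{Ku,Ga,BL18} have an oracle-use that is fixed in advance. If $\sum_n2^{-g(n)}$ converges, then only $O((\log N)^b)$ of the numbers $n\le N$ can have $g(n)\le b\log\log n$, even if $g$ is not monotone.

Later work lets the use depend on the source. Barmpalias and Lewis-Pye \cite{BL19} obtained use $\min_{i\ge n}t(X\restr_i)$, where $t$ is a partial computable information content measure or $t(\sigma)=K(\sigma)+\log|\sigma|$. An argument of Levin, presented by Barmpalias and Shen \cite{BS}, gives a similar bound for monotone partial computable upper bounds $t$ on the prefix-free complexity $K$. These bounds are strong for compressible sources. In each case, however, $\sum_\sigma2^{-t(\sigma)}<\infty$, so for almost every $X$ the resulting bound on the redundancy satisfies the same convergence condition as $g$. Thus they do not answer (a) or (b). On the negative side, Barmpalias and Liu \cite{BLiu} showed that redundancy zero is impossible even with a bounded amount of advice at each length.

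\subsection{Our results}
Our main result is a coding method in which a second convergence condition appears. It has one term for each dyadic block of lengths, rather than one term for each length.

\begin{thm}\label{main}
Let $g,r:\Nat\to\Nat$ be computable and nondecreasing. Suppose that $\sum_n2^{-g(n)}$ and $\sum_k2^{-r(k)}$ converge, and that $r(k)\le k/2$ for large $k$. There is a Turing functional $\Phi$ such that every infinite binary sequence equals $\Phi^Y$ for some \ml random $Y$ on which the redundancy is
\begin{enumerate}[\hspace{0.5cm}(i)]
\item at most $g(n)$ at every length $n$;
\item at most $r(k)$ at no fewer than $2^{k-r(k)}/(5\log k)$ lengths in $(2^k,2^{k+1}]$, for all large $k$.
\end{enumerate}
\end{thm}

Clause (i) contains the main theorem of \cite{BL18}, without the requirement that the sum be less than $1$. Clause (ii) is the improvement. With $r(k)\approx(1+\epsilon)\log k$ it makes the redundancy exponentially smaller on a set of lengths of almost linear size. As in \cite{BL18}, we prove a statement about effectively closed sets.

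\begin{lem}\label{closed}
Let $g,r$ be as in Theorem \ref{main} and let $\PP$ be a $\Pi^0_1$ class with $\sum_n2^{-g(n)}<\mu(\PP)$. Then the conclusion of the theorem holds with $Y\in\PP$ in place of randomness, and with $4$ in place of $5$.
\end{lem}

To deduce the theorem, take $n_0$ with $\sum_{n\ge n_0}2^{-g(n)}<1/2$ and a $\Pi^0_1$ class of random sequences of measure greater than $1/2$. Apply the lemma to $n\mapsto g(n+n_0)$. Code $X$ by $X\restr_{n_0}$ followed by the code of the remaining bits. This sequence is random, and the shift removes at most $n_0$ of the lengths in (ii) from each block.

The next two theorems show that little more is possible. They are stated for the number $q^Y(n)$ of oracle bits which are queried in computing the first $n$ bits of $\Phi^Y$. This number is at most the oracle-use. The first theorem shows that the condition on $r$ cannot be dropped, even if we ask for only one economical length in each block.

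\begin{thm}\label{lowone}
Let $(\ell_j)$ and $(r_j)$ be computable sequences in $\Nat$, with $(\ell_j)$ increasing and $\sum_j2^{-r_j}=\infty$. If $X=\Phi^Y$, where $X$ is weakly $2$-generic and $Y$ is \ml random, then there are infinitely many $j$ such that $q^Y(n)>n+r_j$ for all $n\in[\ell_j,\ell_{j+1})$.
\end{thm}

The case $\ell_j=j$ is the lower bound of \cite{BLT}, now without monotonicity. The second theorem rules out the natural hope of beating $\log n$ at a fixed positive proportion of the lengths.

\begin{thm}\label{lowtwo}
If $X=\Phi^Y$, where $X$ is weakly $2$-generic and $Y$ is \ml random, then for every $\epsilon>0$
\[
\liminf_{N\to\infty}\ \frac{\log N}{N}\cdot\big|\{1\le n\le N: q^Y(n)\le n+(1-\epsilon)\log n\}\big|=0.
\]
\end{thm}

Together, the three theorems answer (a) and (b).

\begin{coro}\label{char}
For reals $a,b>0$ the following are equivalent:
\begin{enumerate}[\hspace{0.5cm}(i)]
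\item every infinite binary sequence is computable from a \ml random sequence in such a way that, for all large $N$, the redundancy is at most $b\log\log n$ at no fewer than $N/(\log N)^a$ of the lengths $n\le N$;
\item $a>1$ and $b>1$.
\end{enumerate}
\end{coro}

We do not determine the threshold for the number of lengths beyond its exponent. Theorem \ref{main} reaches $N/(\log N\,(\log\log N)^{2+\epsilon})$, while Theorem \ref{lowtwo} excludes $N/\log N$.

\subsection{Terminology, methodology and novelty}
\subsubsection{Terminology}
Logarithms are to base $2$ and $\mu$ is the uniform measure. We write $\sigma\preceq\tau$ if $\sigma$ is a prefix of $\tau$, $\sigma^-$ for $\sigma$ without its last bit, and $[\tau]$ for the set of infinite extensions of $\tau$. The \emph{weight} of $\tau$ is $2^{-|\tau|}$. The weight of a prefix-free set \emph{relative to $\sigma$} is its total weight multiplied by $2^{|\sigma|}$.

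A Turing functional writes its output one bit at a time. Its use at $n$ is the length of the shortest prefix of the oracle containing all positions queried before the $n$th bit is written, and $q^Y(n)$ is the number of these positions. A sequence is \emph{weakly $2$-generic} if it has a prefix in every dense $\emptyset'$-c.e.\ set of strings. Such sequences form a comeager class.

\subsubsection{The departure from existing approaches}
In \cite{BL18} each source string receives codes as it needs them, and its last code may remain mostly unused. Thus each length $n$ wastes measure $2^{-g(n)}$, which explains the series. We keep this allocation, in the Kraft--Chaitin form used in \cite{BL19}, and add a second operation: a stretch of the source can be \emph{copied} verbatim into the code. Copying wastes nothing inside the stretch, but it gives the same amount of space to all extensions, whether or not they need it.

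We therefore copy on one short stretch of a block. Where the space so provided has been used up, we move on to the next stretch. Along each path only one of these supplies is open, so that their wastes do not add up. The supplies grow as they move, and a path which uses up all of them has consumed enough to pay for short codes outright. The cost of the growth is bounded by an entropy, which telescopes over the blocks. The averaging step in this bound follows the usual proof of Garsia's convexity inequality \cite{Gar}.

The lower bounds of \cite{BLT} rely on a granularity fixed in advance, which is not available here. Instead we repeatedly discard codes along a path on which the unused space is least. Choosing an extremal path in this way is familiar from lower bounds for online list labelling \cite{DSZ}.

\subsection{Background and organization}
We use only basic facts on randomness, for which see \cite{DH}. Section \ref{constr} gives the labelling construction and Section \ref{props} shows that it never runs out of space. Section \ref{coding} completes the proof of Lemma \ref{closed}. Section \ref{lower} proves the lower bounds and Corollary \ref{char}.

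\section{Labelling with stores and copies}\label{constr}
Let $g,r,\PP$ be as in Lemma \ref{closed}. Let $Q$ be the complement of $\PP$, and let $(Q_s)$ be a computable increasing sequence of clopen sets with union $Q$. Giving a string $\tau$ the \emph{label} $\sigma$ will mean that $\Phi$ outputs $\sigma$ after reading $\tau$.

\subsection{Stores}
\begin{defi}[Stores]
A store belongs to a string $\sigma$. It has a limit $L\in\Nat$, a supplier, and a stock of strings which is initially empty. It serves a request for a string of length $\ell$ as follows.
\begin{enumerate}[\hspace{0.5cm}(1)]
\item If the stock contains a string of length at most $\ell$, it removes the longest such string $\tau$. Otherwise it requests a string $\tau$ of length $\min(\ell,L)$ from its supplier, and gives $\tau$ the label $\sigma$.
\item It hands out $\tau0^{\ell-|\tau|}$ and adds the strings $\tau0^i1$, $i<\ell-|\tau|$, to the stock.
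\end{enumerate}
\end{defi}
By induction, the strings in the stock have distinct lengths, all greater than $L$. So the stock always has weight less than $2^{-L}$.

We fix a large number $k_0$. Each $\sigma$ with $|\sigma|\le2^{k_0}$ has an \emph{initial store} with limit $|\sigma|+g(|\sigma|)$, supplied by the initial store of $\sigma^-$. The supplier for the empty string hands out the strings of length $g(0)$ in lexicographic order. These stores will only receive requests of length at least $g(0)$.

For each $k\ge k_0$, each string $\rho$ of length $2^k$ has a \emph{module}, described below. A \emph{request at $\rho$} is served by the initial store of $\rho$ if $k=k_0$, and by the module of $\rho\restr_{2^{k-1}}$ otherwise. All requests at $\rho$ will have length at least $|\rho|$.

\subsection{Definitions for a module}
Fix $k\ge k_0$ and put
\[
N=2^k,\qquad r=r(k),\qquad \beta=\beta_k=2^{-r},\qquad \gamma=\min(g(N),2k),\qquad \kappa_k=N2^{-\gamma}.
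\]
Since $g$ and $r$ are nondecreasing, $\sum_k\kappa_k<\infty$ by Cauchy condensation, and $k\beta_k\to0$. Let
\[
J=\sum_{i<k}\Big\lceil\frac{4}{(i+1)\beta}\Big\rceil,\qquad w=\Big\lfloor\frac N{J+1}\Big\rfloor,\qquad n_j=N+jw\quad(0\le j\le J).
\]
We have $J+1\le 1+k+4(1+\ln k)/\beta$, which is at most $3\log k/\beta$ for large $k$. So we may take $k_0$ large enough that $2^{k_0}\ge g(0)$ and, for all $k\ge k_0$,
\begin{equation}\label{pars}
r\le k\le\gamma,\qquad \kappa_k\le1,\qquad 2N-n_J\ \ge\ w\ \ge\ \frac{2^{k-r}}{4\log k}\ \ge\ 2k+1.
\end{equation}
Divide the indices $1,\dots,J$ into consecutive \emph{groups} $0,\dots,k-1$, where group $i$ has $\lceil4/((i+1)\beta)\rceil$ members. Let $\iota(j)$ be the group of $j$.

Let $|\rho|=N$. The module of $\rho$ has the following stores, for extensions $\sigma$ of $\rho$.
\begin{itemize}
\item $S_\sigma$, for $N<|\sigma|\le n_J$, has limit $|\sigma|+\gamma$ and supplier $S_{\sigma^-}$. A request to $S_\rho$ means a request at $\rho$.
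\item $R_\sigma$, for $n_J<|\sigma|\le2N$, has limit $|\sigma|+r$. Its supplier is $S_{\sigma^-}$ if $|\sigma|=n_J+1$, and $R_{\sigma^-}$ otherwise.
\item $G_\sigma$, for $N<|\sigma|\le2N$, has limit $|\sigma|+\gamma$. Its supplier is $G_{\sigma^-}$, except as specified below.
\end{itemize}

\begin{defi}[Copies and deposits]
Let $\sigma\succeq\rho$ have length $n_{j-1}$, where $1\le j\le J$. To make a copy at $\sigma$, request a string $\tau$ of length $|\sigma|+r$ from $S_\sigma$, and give $\tau\eta$ the label $\sigma\eta$ whenever $1\le|\eta|\le w$. For $|\eta|=w$, add $\tau\eta$ to the deposit of $\sigma\eta$.
\end{defi}
A copy adds relative weight $\beta$ to the deposit of every extension of $\sigma$ of length $n_j$. We regard these deposits as cut into strings of length $n_j+1+\gamma$, which are withdrawn one at a time.

\begin{defi}[Rounds]
Let $z$ be $1$ plus the weight, relative to $\rho$, of all strings that the module has handed out. The module is in round $t$, where $t$ is the largest power of two with $t\le\min(z,N)$. Deposits are used only in the round in which they are made. A string of length $n_j$ is exhausted in round $t$ if it has received a deposit in this round and all of it has been withdrawn.
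\end{defi}

\subsection{The labelling construction}
Suppose that the module of $\rho$ is in round $t$ and receives a request at $x$, where $x\succeq\rho$ and $|x|=2N$. It acts as follows.
\begin{enumerate}[\hspace{0.5cm}(1)]
\item Search for the least $j\in[1,J]$ such that $t2^{\iota(j)}<N$ and $x\restr_{n_j}$ is not exhausted in round $t$. If there is none, let $R_x$ serve the request, and skip (2) and (3).
\item If $x\restr_{n_j}$ has not yet received a deposit in round $t$, make $t2^{\iota(j)}$ copies at $x\restr_{n_{j-1}}$.
\item Let $G_x$ serve the request. During this request, the supplier of $G_{x\restr_{n_j+1}}$ is the deposit of $x\restr_{n_j}$.
\end{enumerate}
The original request has length at least $2N$, and $n_j+1+\gamma\le2N$ by \eqref{pars}. So the deposit is asked for at most one string, and this has length exactly $n_j+1+\gamma$. All requests made inside the module have length at least $N$. A module calls only on modules of shorter strings and on the initial stores, so each request is served in finitely many steps.

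At \emph{stage} $s$ we go through all strings $\rho$ of length $2^k$, $k_0\le k\le s$. If $\rho$ has no \emph{probe}, or if its current probe $\tau$ has $[\tau]\subseteq Q_s$, we request at $\rho$ a string of length $2|\rho|$ and make it the new probe of $\rho$. Probes are never subdivided or passed on, so they are pairwise incomparable.

\section{Properties of the labelling algorithm}\label{props}
The construction can fail only if the strings of length $g(0)$ run out. For the purposes of this section, let their supplier then continue in further disjoint copies of the binary tree, where probes are never replaced. We shall see that this does not happen.

\subsection{The waste in a module}
Fix the end of a stage and a string $\rho$ of length $N=2^k$. Let $\EE$ denote the average over the extensions $x$ of $\rho$ of length $2N$. Let $m_x$ be the weight, relative to $x$, of all strings handed out for requests at $x$. Put $z_x=1+m_x$, so that $z=\EE z_x$. Define
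\[
h_k(y)=y\log\min(y,N)\qquad(y\ge1).
\]

\begin{lem}\label{waste}
The remaining deposits from all rounds and the stocks of the stores $R_\sigma$ have total weight at most $\beta\big(13z+\EE h_k(z_x)-h_k(z)\big)$ relative to $\rho$.
\end{lem}
\begin{proof}
Let $t^*$ be the current round, and let $t$ range over the powers of two up to $t^*$. The indices $j$ for which $x\restr_{n_j}$ is exhausted in round $t$ form an initial segment of $1,\dots,J$. Let $i_t(x)$ be the number of complete groups in this segment, and put
\[
T_t(x)=\beta t2^{i_t(x)}\le\beta N.
\]
If $t2^{i_t(x)}<N$, then at most one prefix of $x$ has a remaining deposit from round $t$, and its relative weight is at most $T_t(x)$. If $t2^{i_t(x)}=N$, there is no such deposit. The relative weights of the stocks of $R_\sigma$, $\sigma\preceq x$, add up to at most $\beta N$. These stocks are empty unless $t2^{i_t(x)}=N$ for some $t$, because this condition depends only on $x\restr_{n_J}$. So it suffices to bound $\sum_t\EE T_t$.

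Consider the part of the Cantor space that was withdrawn in round $t$ from deposits of strings of length $n_j$. Each of its points has either been handed out by the module or lies in the stock of some $G_\sigma$. Let $A_{t,j}(x)$ be $2^{2N}$ times the measure of the points handed out at $x$, plus the sum over $\sigma\preceq x$ of $2^{|\sigma|}$ times the measure of the points in the stock of $G_\sigma$. Put $A_t=\sum_jA_{t,j}$. We need three facts.
\begin{itemize}
\item If a string of length $n_j$ is exhausted in round $t$, the average of $A_{t,j}$ over its extensions is $\beta t2^{\iota(j)}$.
\item $\sum_tA_t(x)\le m_x+\kappa_k\le z_x$.
\item If $t<t^*$ then $\EE A_t\le3t$. Indeed, $z<2t$ held before the last request of round $t$. One request adds at most $1$ to $z$, and the stocks of the $G_\sigma$ have weight at most $1$ relative to $\rho$.
\end{itemize}
If $i=i_t(x)\ge1$, then all indices in group $i-1$ are exhausted along $x$, and there are at least $4/(i\beta)$ of them. Hence in all cases
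\[
T_t(x)\le\beta t+\frac\beta2\sum_{j:\ x\restr_{n_j}\text{ exhausted}}(\iota(j)+1)\,\beta t2^{\iota(j)}.
\]
The indices in this sum have $\iota(j)\le i_t(x)$. Averaging and using the first fact, we get
\begin{equation}\label{garsia}
\EE T_t\le\beta t+\tfrac\beta2\,\EE\big[(1+i_t)A_t\big].
\end{equation}
Put $\psi_x=\log\min(z_x,N)$. Then
\[
i_t(x)\le\psi_x-\log t+t2^{i_t(x)}/z_x.
\]
For $z_x\ge N$ this holds because $t2^{i_t(x)}\le N$, and otherwise because $\log y\le y$. As $A_t\le z_x$, it follows that $i_tA_t\le A_t(\psi_x-\log t)+T_t/\beta$. Substituting in \eqref{garsia} gives
\[
\EE T_t\le2\beta t+\beta\,\EE\big[A_t(1+\psi_x-\log t)\big].
\]
Now sum over $t$, using the other two facts and $\sum_{t<t^*}t\log(t^*/t)\le2t^*$:
\[
\frac1\beta\sum_t\EE T_t\le4t^*+z+6t^*+\EE\big[z_x(\psi_x-\log t^*)^+\big].
\]
If $\psi_x<\log t^*$, then $z_x(\log t^*-\psi_x)=z_x\log(t^*/z_x)\le t^*$. So the last average is at most $\EE h_k(z_x)-z\log t^*+t^*$. Finally, $t^*\le z$ and $z\log t^*\ge h_k(z)-z$ by the definition of the round. The lemma follows.
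\end{proof}

\subsection{Non-termination}
\begin{lem}\label{nonterm}
If $k_0$ is large enough, the strings of length $g(0)$ never run out.
\end{lem}
\begin{proof}
Fix the end of a stage. For $|\rho|=2^k$ let $m_\rho$ be the weight, relative to $\rho$, of all strings obtained by requests at $\rho$. Let $V_k$ and $H_k$ be the averages of $m_\rho$ and of $h_k(1+m_\rho)$ over these $\rho$. Both vanish for large $k$.

The space obtained at $\rho$ has been handed out by its module, or is a probe of $\rho$, or lies in a stock or a deposit. Let $p_\rho$ be the relative weight of all probes of $\rho$, and put $\Delta_\rho=1+m_\rho-z\ge0$. The stocks of the stores $S_\sigma$ and $G_\sigma$ have relative weight at most $2\kappa_k$. Also $h_k$ is $(k+2)$-Lipschitz, so $h_k(z)\ge h_k(1+m_\rho)-(k+2)\Delta_\rho$. By Lemma \ref{waste},
\[
\Delta_\rho\le p_\rho+2\kappa_k+\beta_k\big(13z+\EE h_k(z_x)-h_k(1+m_\rho)+(k+2)\Delta_\rho\big).
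\]
The average of $\Delta_\rho$ is $V_k-V_{k+1}$. In particular $V_k\le V$, where $V=V_{k_0}$. Let $p_k$ be the average of $p_\rho$ and let $\theta=\sup_{k\ge k_0}(k+2)\beta_k$. Since $h_k\le h_{k+1}$,
\begin{equation}\label{block}
V_k-V_{k+1}\le p_k+2\kappa_k+13\beta_k(1+V)+\beta_k(H_{k+1}-H_k)+\theta(V_k-V_{k+1}).
\end{equation}
We sum this over $k\ge k_0$. Replaced probes are disjoint and lie in $Q$, and the current probes for a given $k$ have weight at most $2^{-2^k}$. Next, $0\le H_k\le k(1+V)$ and $(\beta_k)$ is nonincreasing. So summation by parts gives
\[
\sum_{k\ge k_0}\beta_k(H_{k+1}-H_k)\le(1+V)\sum_{k>k_0}k(\beta_{k-1}-\beta_k)\le(1+V)\Big(\theta+\sum_{k\ge k_0}\beta_k\Big).
\]
Hence \eqref{block} yields $V\le\mu(Q)+\delta(1+V)$, where
\[
\delta=2\theta+\sum_{k\ge k_0}\big(2^{-2^k}+2\kappa_k+14\beta_k\big).
\]
This number tends to $0$ as $k_0\to\infty$. The initial stores hold weight at most $\sum_n2^{-g(n)}$. So the total weight of the strings of length $g(0)$ that have been used is at most
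\[
\frac{\mu(Q)+\delta}{1-\delta}+\sum_n2^{-g(n)}.
\]
Since $\mu(Q)+\sum_n2^{-g(n)}<1$, this is less than $1$ for large $k_0$.
\end{proof}

\section{The coding process and its verification}\label{coding}
\subsection{The coding process}
Space is only ever passed from a source string to a one-bit extension of it, and it receives one label of each length on the way. Therefore the strings with labels of length $n$ form a c.e.\ prefix-free set, and each has only one such label. A string with label $\sigma i$ extends a string with label $\sigma$. By \eqref{pars} and the monotonicity of $g$, a string with a label of length $n$ has length at most $n+g(n)$.

For $n=1,2,\dots$, the functional $\Phi$ enumerates the strings with labels of length $n$. It reads another oracle bit whenever the part read so far is a proper prefix of one of them. When the part read is equal to one of them, it outputs the last bit of the label and goes on to $n+1$.

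Each $\rho$ of length $2^k$, $k\ge k_0$, has a final probe, since its probes are distinct strings of one length. By compactness this probe has an extension in $\PP$. So, given $X$, for each $n$ the set of strings $\tau$ with label $X\restr_n$ and $[\tau]\cap\PP\ne\emptyset$ is finite and nonempty. K\"onig's lemma gives a chain $\tau_0\preceq\tau_1\preceq\cdots$ of such strings, where $\tau_n$ has label $X\restr_n$. Their lengths tend to infinity, because $|\tau_n|\ge2^k$ for $n>2^k$ and $k\ge k_0$. The code of $X$ is $Y=\bigcup_n\tau_n$.

\subsection{The coding verification}
\paragraph{$Y$ belongs to $\PP$.} Each $[\tau_n]$ meets the closed set $\PP$.

\paragraph{$Y$ computes $X$ with redundancy $g$.} On oracle $Y$, the functional has read exactly $\tau_n$ when it completes $X\restr_n$, and $|\tau_n|\le n+g(n)$.

\paragraph{Each block contains many lengths with redundancy $r(k)$.} Let $k\ge k_0$, $N=2^k$ and $x=X\restr_{2N}$. The string $\tau_{2N}$ was labelled by $R_x$ or by $G_x$. In the first case all $\tau_n$ with $n_J<n\le2N$ were labelled by stores $R_\sigma$. In the second case $\tau_{2N}$ came, through stores $G_\sigma$, from a deposit. Then for some $j$ all $\tau_n$ with $n_{j-1}<n\le n_j$ were labelled by a copy. In both cases $|\tau_n|\le n+r(k)$ for at least $w$ lengths $n\in(N,2N]$.

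By \eqref{pars}, this proves Lemma \ref{closed} and hence Theorem \ref{main}.

\section{Optimality}\label{lower}
Fix a functional $\Phi$. If $\Phi^Y$ has at least $n$ bits, the \emph{cell} of $Y$ at \emph{level} $n$ is the set of oracles that agree with $Y$ on all positions queried before the $n$th bit is written. Its \emph{value} is $\Phi^Y\restr_n$, and its measure is $2^{-q^Y(n)}$. Distinct cells of the same level are disjoint. The cells of $Y$ at lower levels are the \emph{predecessors} of this cell. We can enumerate the cells one at a time, each after its predecessors.

Both proofs construct, uniformly in a string $\rho$, a $\Sigma^0_1$ class $U_\rho$ with $\mu(U_\rho)\le2^{-2|\rho|}$ and a string $\sigma_\rho\succeq\rho$ which is computable from $\emptyset'$. The classes $U_\rho$ form a Solovay test, so a random $Y$ lies in only finitely many of them. The set $\{\sigma_\rho:|\rho|\ge n\}$ is dense and $\emptyset'$-c.e.\ for each $n$. Hence, if $X$ is weakly $2$-generic and $Y$ is random,
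\begin{equation}\label{generic}
\text{there are arbitrarily long $\rho$ with $\sigma_\rho\preceq X$ and $Y\notin U_\rho$.}
\end{equation}

\subsection{The size of the redundancy: proof of Theorem \ref{lowone}}
Call a cell of level $n\in[\ell_j,\ell_{j+1})$ \emph{large} if its measure is at least $2^{-n-r_j}$. Given $\rho$, discard the first $|\rho|$ intervals and renumber the others from $0$. Let $\sigma_0$ be an extension of $\rho$ of length $\ell_0$. Put $\theta=2^{-2|\rho|-3}$ and $F=2^{\ell_0}$, and find $J$ with $\sum_{j<J}2^{-r_j}\ge2F/\theta$.

For $j\le J$, a \emph{$j$-cell} is a large cell with level in $[\ell_j,\ell_{j+1})$ and value extending $\sigma_0$, which has no large predecessor in the same interval and, if $j>0$, has a $(j-1)$-cell as a predecessor. The $j$-cells are disjoint and finite in number.

\paragraph{Construction.}
We enumerate $U=U_\rho$ inside the $J$-cells. For $\sigma\succeq\sigma_0$ of length $\ell_j$, let $A_\sigma$ be the union of the $j$-cells enumerated so far whose values extend $\sigma$, and put
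\[
f(\sigma)=2^{\ell_j}\mu(A_\sigma\setminus U).
\]
Let $j<J$. For an enumerated $j$-cell $C$, let $n_C$ be its level and let $C^\circ$ be the part of $C$ not yet covered by $(j+1)$-cells. For $x$ of length $\ell_{j+1}$, let $s(x)$ be the sum of $2^{n_C}\mu(C^\circ)$ over the enumerated $j$-cells $C$ whose values are prefixes of $x$. Then $s$ takes the same value on siblings, and $f(\sigma)$ is the average of $f(x)+s(x)$ over the extensions $x$ of $\sigma$ of length $\ell_{j+1}$.

At each moment define $\sigma_1,\dots,\sigma_J$ as follows, breaking ties lexicographically. Among the extensions of $\sigma_j$ of length $\ell_{j+1}$, take a pair of siblings $x,x'$ with the least average of $f+s$. Name them so that $f(x)\le f(x')$, and put $\sigma_{j+1}=x$. Then
\begin{equation}\label{drop}
D_j:=f(\sigma_j)-f(x)\ \ge\ s(x)+\tfrac12\big(f(x')-f(x)\big)\ \ge\ 0,\qquad \sum_{j<J}D_j\le F.
\end{equation}
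Fix a power of two $\delta$ with $\delta\le\theta2^{-r_j-\ell_{j+1}}$ for all $j\le J$. If $A_{\sigma_J}\setminus U$ is nonempty, we take a \emph{step}, which adds a clopen piece of it of measure $\delta$ to $U$. Otherwise we wait for a new $j$-cell, for some $j\le J$. Only finitely many changes occur. Let $\sigma_\rho$ be the final $\sigma_J$. If $\Phi^Y$ is total, extends $\sigma_\rho$, and $Y$ has a large cell in each of the intervals $0,\dots,J$, then $Y\in U$. By \eqref{generic}, it remains to show that $\mu(U)\le8\theta$.

\paragraph{Verification.}
Fix $j<J$ and put $\eta=\theta2^{-r_j}$. Call a step \emph{flat} if $D_j<\eta$ when it begins. We claim that the flat steps add measure at most $4\theta$ to $U$.

Call a $(j+1)$-cell \emph{late} if, just before it is enumerated, the $j$-cell $C$ containing it has $\mu(C^\circ)\le\theta\mu(C)$. The late cells have total measure at most $\theta$. Let $|x|=\ell_{j+1}$, and let $c(x)$ be the number of $j$-cells whose values are prefixes of $x$. Their enumerations divide the time during which steps through $x$ are possible into $c(x)$ periods. Consider the first and the last flat step through $x$ in one period.

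A step through $x$ can lower $f(x)$ but not $f(x')$, and it occurs only when $f(x)\le f(x')$. The same holds with $x$ and $x'$ exchanged. So $\max(f(x),f(x'))$ never decreases. By \eqref{drop}, at the start of the last flat step $f(x)$ is within $2\eta$ of this maximum. Hence $f(x)$ falls by at most $2\eta$ between the starts of the two steps. Moreover $s(x)<\eta$ at the first step. So every $j$-cell $C$ counted in $s(x)$ has $\mu(C^\circ)<\eta2^{-n_C}\le\theta\mu(C)$, and all cells added to $A_x$ in the rest of the period are late.

It follows that the flat steps through $x$ in this period add measure at most $2\eta2^{-\ell_{j+1}}+\delta\le3\eta2^{-\ell_{j+1}}$, plus the measure of these late cells. Since
\[
\sum_xc(x)2^{-\ell_{j+1}}=\sum_C2^{-n_C}\le2^{r_j}\sum_C\mu(C)\le2^{r_j},
\]
where $C$ ranges over the $j$-cells, the total is at most $3\theta+\theta$. This proves the claim.

Summing the second part of \eqref{drop} over all steps now gives
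\[
\sum_{j<J}\theta2^{-r_j}\big(\mu(U)-4\theta\big)\le F\mu(U).
\]
By the choice of $J$ we get $\mu(U)\le8\theta$, which proves Theorem \ref{lowone}.

\subsection{The number of lengths: proof of Theorem \ref{lowtwo}}
Fix an integer $c\ge2$. It suffices to refute the following assumption.
\begin{equation}\label{assume}
\parbox{11.5cm}{For all large $N$, at least $N/(c\log N)$ of the numbers $1\le n\le N$ satisfy $q^Y(n)\le n+(1-1/c)\log n$.}
\end{equation}
The proof uses a sequence of intervals. In each of them we force the functional to waste space in proportion to its use of large cells, and these losses multiply.

\paragraph{Parameters.}
Given $\rho$, choose a large $k_1$ and define
\begin{gather*}
k_{j+1}=k_j+8c\lceil\log k_j\rceil,\qquad N_j=2^{k_j},\qquad \ell_1=|\rho|,\qquad \ell_{j+1}=2N_j,\qquad I_j=(\ell_j,N_j],\\
\phi_j=\frac1{2ck_j},\qquad \alpha_j=\frac{\phi_j}{16},\qquad F_1=2^{|\rho|+1},\qquad F_{j+1}=\frac{2F_j}{\alpha_j},\qquad \eta_j=\frac{F_{j+1}}{|I_j|}.
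\end{gather*}
We can compute $k_1\ge64c$ so large that for all $j$
\begin{equation}\label{parstwo}
\ell_j\le\phi_jN_j,\qquad 2\eta_j\le F_j,\qquad F_{j+2}2^{-N_j}\le\eta_j.
\end{equation}
Then $|I_j|\ge N_j/2$ and $F_{j+1}\le F_1\prod_{i\le j}k_i^2\le F_1k_j^2N_j^{1/(4c)}$. So we can compute an upper bound $B$ for
\[
\sum_{j\ge1}\big(\eta_jN_j^{1-1/c}+2F_{j+1}2^{-\ell_j}\big).
\]
As $k_j=O(j\log j)$, the series $\sum_j\phi_j$ diverges. Find $J$ with $B\prod_{j\le J}(1+\phi_j/8)^{-1}\le2^{-2|\rho|}$.

Now call a cell of level $n\in I_j$ \emph{large} if its measure is at least $2^{-n}N_j^{1/c-1}$. Let $\pi_j(Z)$ be the proportion of the $n\in I_j$ at which the cell of the oracle $Z$ is large. Put $\nu_1=\mu$, and on the union of the cells of level $\ell_{j+1}$ put
\[
d\nu_{j+1}=(1+\pi_j/4)\,d\nu_j.
\]
The density of $\nu_j$ is constant on each cell of level at least $\ell_j$. Let $A_\sigma$ now be the union of the cells with value $\sigma$ enumerated so far.

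\paragraph{Construction.}
We define procedures $\Run_j(\sigma)$ for $|\sigma|=\ell_j$. A procedure may run forever. If it returns, it returns a number $p$ with
\begin{equation}\label{return}
F_j\le p\le F_{j+1}\qquad\text{and}\qquad p\le2^{\ell_j}\nu_j(A_\sigma).
\end{equation}
The procedure $\Run_{J+1}(\sigma)$ lets the enumeration of cells proceed. As long as $2^{|\sigma|}\nu_{J+1}(A_\sigma)<F_{J+1}$, it puts into $U=U_\rho$ each enumerated cell with value $\sigma$ on which $\pi_j\ge\phi_j$ for all $j\le J$. Once the inequality fails, it returns $F_{J+1}$.

For $j\le J$, the procedure $\Run_j(\sigma)$ builds a measure $\lambda$, which is initially zero. For $\tau\succeq\sigma$ with $|\tau|\le\ell_{j+1}$ put
\[
v(\tau)=2^{|\tau|}\nu_j(A_\tau),\qquad m(\tau)=2^{|\tau|}\lambda(A_\tau),\qquad f(\tau)=v(\tau)-(1-\alpha_j)m(\tau).
\]
The procedure repeats the following \emph{step}.
\begin{enumerate}[\hspace{0.5cm}(1)]
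\item If $f(\sigma)\ge F_j$, return $p=F_j+(1-\alpha_j)m(\sigma)$.
\item Otherwise start at $\sigma$ and repeatedly pass to a one-bit extension with least $f$, until a string $x$ of length $\ell_{j+1}$ is reached. Call $\Run_{j+1}(x)$.
\item If this call returns $p'$, add to $\lambda$ the restriction of $\nu_j$ to $A_x$, multiplied by $p'/(2^{|x|}\nu_{j+1}(A_x))$.
\end{enumerate}
The construction consists of the call $\Run_1(\rho)$.

\paragraph{Basic properties.}
The function $v$ is a supermartingale and $m$ is a martingale. So $f$ is a supermartingale, and it does not increase along the path in (2). By induction on steps, no $x$ is called twice and $\lambda\le\nu_j$, so that $f\ge\alpha_jm\ge0$. Indeed, the factor in (3) is at most $1$ by \eqref{return}. After (3) we have $m(x)\ge4p'/5\ge F_{j+1}/2$, so $f(x)\ge F_j$ from then on, and $x$ cannot be reached again.

If $|\tau|\le N_j$, one step raises $m(\tau)$ by at most $F_{j+2}2^{-N_j}\le\eta_j$. So at all times
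\begin{equation}\label{mbound}
m(\sigma)\le F_j/\alpha_j+\eta_j\le F_{j+1}.
\end{equation}
This gives the first part of \eqref{return} for $\Run_j$, and the second part holds because $v=f+(1-\alpha_j)m$.

Since $f(\rho)\le2^{|\rho|}<F_1$, the call $\Run_1(\rho)$ never returns. Each call makes finitely many subcalls. So for each $j\le J+1$ exactly one call of $\Run_j$ does not return. Let $\sigma_\rho$ be the argument of this call for $j=J+1$; it is computable from $\emptyset'$.

Suppose that \eqref{assume} holds, that $\rho$ is long enough, and that $\sigma_\rho\preceq\Phi^Y$. Then $Y$ has large cells at no fewer than $2\phi_jN_j-\ell_j\ge\phi_j|I_j|$ levels in each $I_j$. So $Y\in U_\rho$. This contradicts \eqref{generic}, once we have shown that $\mu(U)\le2^{-2|\rho|}$.

\begin{lem}\label{gain}
Let $j\le J$ and suppose that $\Run_j(\sigma)$ returns $p$. Then the values $p'$ returned by its subcalls satisfy
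\[
\sum p'2^{-\ell_{j+1}}\le\frac{p\,2^{-\ell_j}}{1-\alpha_j}+e(\sigma),\qquad\text{where}\quad e(\sigma)=\frac{\eta_j}{|I_j|}\sum_{n\in I_j}2^{-n}c_n(\sigma)
\]
and $c_n(\sigma)$ is the number of large cells of level $n$ whose values extend $\sigma$.
\end{lem}
\begin{proof}
Write $F=F_j$ and $\eta=\eta_j$. For a step which chooses $x$, let $D_n=f(x\restr_{n-1})-f(x\restr_n)\ge0$, evaluated at the start of the step. Call the step \emph{steep at $n$} if $D_n\ge\eta$. Since $\sum_nD_n\le F$, each step is steep at no more than $F/\eta$ levels.

Fix $\tau\succeq\sigma$ of length $n\in I_j$, with sibling $\tau'$. Let $\bar f$ be the largest value that $f(\tau)$ has had so far, where $f=v$ before the call, and put $d=\bar f-f(\tau)$. As in the previous proof, $\max(f(\tau),f(\tau'))$ does not decrease from the start of one step to the start of the next. Also, any value of $f(\tau)$ exceeds its value at the next start of a step by at most $\eta$. So at the start of a step through $\tau$ we have $\bar f\le f(\tau')+\eta$. By the supermartingale inequality, at that moment
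\[
\bar f\le2F+\eta\qquad\text{and}\qquad d\le2D_n+\eta.
\]
The number $d$ increases only in (3), and by at most the increase of $m(\tau)$. Hence $d\le4\eta$ after a step through $\tau$ which is not steep at $n$. So the total increase of $(d-4\eta)^+$ is at most $m^*(\tau)$, the part of $m(\tau)$ contributed by steps that are steep at $n$.

When a cell $C$ with value $\tau$ is enumerated, $f(\tau)$ rises by $2^n\nu_j(C)$. This amount equals the rise of $\bar f$ plus the fall of $d$. The fall of $d$ is at most $4\eta$ plus the fall of $(d-4\eta)^+$. We sum this over the large cells enumerated before the start of the last step through $\tau$. Cells enumerated later receive $\lambda$-measure only in that step. Writing $L_\tau$ for the union of the large cells with value $\tau$, and using $\lambda\le\nu_j$, we obtain
\[
2^n\lambda(L_\tau)\le(2F+\eta)+4\eta\,c_n(\tau)+m^*(\tau)+\eta\le3F+4\eta\,c_n(\tau)+m^*(\tau).
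\]
This is trivial if no step passes through $\tau$. Multiply by $2^{-n}$, sum over $\tau$, and average over $n\in I_j$. By \eqref{mbound} and the definition of $\eta$,
\[
\int\pi_j\,d\lambda\le3F2^{-\ell_j}+4e(\sigma)+\frac{F}{\eta|I_j|}\,m(\sigma)2^{-\ell_j}\le4F2^{-\ell_j}+4e(\sigma).
\]
By (3) we conclude that
\[
\sum p'2^{-\ell_{j+1}}=\int(1+\pi_j/4)\,d\lambda\le\big(m(\sigma)+F\big)2^{-\ell_j}+e(\sigma).
\]
Finally $m(\sigma)+F\le p/(1-\alpha_j)$ by (1).
\end{proof}

\paragraph{The measure of $U$.}
Let $W_j$ be the sum of $p2^{-\ell_j}$ over all calls of $\Run_j$ that return, so $W_1=0$. No string is the argument of two calls, and there are at most $2^nN_j^{1-1/c}$ large cells of level $n\in I_j$. So the terms $e(\sigma)$ for a given $j$ add up to at most $\eta_jN_j^{1-1/c}$. By \eqref{mbound}, the subcalls of the one call that does not return contribute at most $2F_{j+1}2^{-\ell_j}$ to $W_{j+1}$. Thus Lemma \ref{gain} gives
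\[
W_{j+1}\le\frac{W_j}{1-\alpha_j}+\eta_jN_j^{1-1/c}+2F_{j+1}2^{-\ell_j}.
\]
Each call of $\Run_{J+1}$ adds to $U$ a set of $\nu_{J+1}$-measure at most $F_{J+1}2^{-\ell_{J+1}}$. Hence
\[
\nu_{J+1}(U)\le W_{J+1}+F_{J+1}2^{-\ell_{J+1}}\le B\prod_{j\le J}(1-\alpha_j)^{-1}.
\]
On $U$ the density of $\nu_{J+1}$ is at least $\prod_{j\le J}(1+\phi_j/4)$. Since $(1-\alpha_j)(1+\phi_j/4)\ge1+\phi_j/8$, the choice of $J$ gives $\mu(U)\le2^{-2|\rho|}$. This proves Theorem \ref{lowtwo}.

\subsection{Proof of Corollary \ref{char}}
Suppose that $a,b>1$, and take a rational $c$ with $1<c<\min(a,b)$. Apply Theorem \ref{main} with any admissible $g$ and with $r(k)=\lfloor c\log k\rfloor$, $r(0)=0$. Let $2^{k+1}\le N<2^{k+2}$. For large $N$, the block $(2^k,2^{k+1}]$ contains at least $2^k/(5k^c\log k)\ge N/(\log N)^a$ lengths $n$ with redundancy at most $r(k)\le b\log\log n$.

Conversely, suppose that (i) holds, and apply it to a weakly $2$-generic $X$. Theorem \ref{lowtwo} with $\epsilon=1/2$ shows that $a>1$. Suppose that $b\le1$. Fix an integer $C>a$ and put
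\[
k_0=2,\qquad k_{j+1}=k_j+C\lceil\log k_j\rceil,\qquad \ell_j=2^{k_j},\qquad r_j=\lceil\log k_{j+1}\rceil.
\]
For large $j$, clause (i) with $N=\ell_{j+1}-1$ provides more than $\ell_j$ lengths. So one of them lies in $[\ell_j,\ell_{j+1})$, and the redundancy there is at most $r_j$. But $k_j=O(j\log j)$, so $\sum_j2^{-r_j}=\infty$. This contradicts Theorem \ref{lowone}, and therefore $b>1$. \qed

\begin{thebibliography}{99}
\bibitem{BL18} G.~Barmpalias and A.~Lewis-Pye. Optimal redundancy in computations from random oracles. \emph{J. Comput. System Sci.} 92:1--8, 2018.
\bibitem{BL19} G.~Barmpalias and A.~Lewis-Pye. Compression of data streams down to their information content. \emph{IEEE Trans. Inform. Theory} 65(7):4471--4485, 2019.
\bibitem{BLT} G.~Barmpalias, A.~Lewis-Pye and J.~Teutsch. Lower bounds on the redundancy in computations from random oracles via betting strategies with restricted wagers. \emph{Inform. and Comput.} 251:287--300, 2016.
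\bibitem{BLiu} G.~Barmpalias and L.~Liu. Martin-L\"of randomness and rK-reducibility. arXiv:2610.39174, 2026.
\bibitem{BS} G.~Barmpalias and A.~Shen. The Ku\v{c}era--G\'acs theorem revisited by Levin. \emph{Theoret. Comput. Sci.} 947:113693, 2023.
\bibitem{DSZ} P.~Dietz, J.~Seiferas and J.~Zhang. A tight lower bound for online monotonic list labeling. \emph{SIAM J. Discrete Math.} 18(3):626--637, 2004.
\bibitem{DH} R.~Downey and D.~Hirschfeldt. \emph{Algorithmic Randomness and Complexity}. Springer, 2010.
\bibitem{Ga} P.~G\'acs. Every sequence is reducible to a random one. \emph{Inform. and Control} 70:186--192, 1986.
\bibitem{Gar} A.~Garsia. On a convex function inequality for martingales. \emph{Ann. Probab.} 1(1):171--174, 1973.
\bibitem{Ku} A.~Ku\v{c}era. Measure, $\Pi^0_1$-classes and complete extensions of PA. In \emph{Recursion Theory Week}, Lecture Notes in Math. 1141, pages 245--259. Springer, 1985.
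\end{thebibliography}
\end{document}
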